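\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rad}{rad}

\title{Fourier Restriction beyond the Stein--Tomas Exponent\\ over Rings of Integers Modulo $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Stein--Tomas exponent $2(n+1)/(n-1)$ for the paraboloid in $[\Z/N\Z]^n$ is lowered for all odd $N$ and all $n\ge3$. For $n\ge6$ the new exponent is $2(n+2)/n$. The result is new even for prime $N$ when $n\ge5$ is odd and the underlying quadratic form is split. For powers of a fixed prime the exponent is lowered further, to $(2n+1)/(n-1)$. The conjectured exponent $2n/(n-1)$ is not reached.
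\end{abstract}

\section{Introduction}

In \cite{HW} Hickman and Wright developed a Fourier restriction theory over $\Z/N\Z$, in which the divisors of $N$ supply the scales that are missing from the finite field model of Mockenhaupt and Tao \cite{MT}. The basic object is the extension operator for the paraboloid,
\[
\cE H(x,t):=\frac1{N^{n-1}}\sum_{\omega\in[\Z/N\Z]^{n-1}}H(\omega)\,e^{2\pi i(x\cdot\omega+t\,\omega\cdot\omega)/N},
\qquad (x,t)\in[\Z/N\Z]^{n-1}\times\Z/N\Z .
\]
Let $\|H\|_q$ be the $q$-norm with respect to normalised counting measure. One asks for which $q$ the inequality
\begin{equation}\label{main}
\|\cE H\|_{\ell^q([\Z/N\Z]^n)}\le C_\eps N^\eps\|H\|_q
\end{equation}
holds for all $\eps>0$ and all odd $N$. The following is proposed in \cite[\S3]{HW}.

\begin{conjecture}[Hickman--Wright]\label{conj}
The inequality \eqref{main} holds for $q\ge 2n/(n-1)$.
\end{conjecture}

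The main theorem of \cite{HW} is the Stein--Tomas estimate, which gives \eqref{main} for $q\ge2(n+1)/(n-1)$ with $\|H\|_2$ on the right-hand side. That range is sharp for the $2$-norm. Here it is shown that \eqref{main} holds in a larger range in every dimension $n\ge3$.

\begin{theorem}\label{all N}
Let $n\ge3$ and define
\[
q_n:=\frac{2(n+2)}{n}\quad\text{if } n\ge6,\qquad q_n:=2+\frac{10}{3(n-1)}\quad\text{if } 3\le n\le 6 .
\]
Then \eqref{main} holds for all $q\ge q_n$ and all odd $N$.
\end{theorem}

Thus $q_3=11/3$, $q_4=28/9$ and $q_5=17/6$. More can be said when $N$ is large compared with the product $\rad(N)$ of its distinct prime factors.

\begin{theorem}\label{powerful}
Let $n\ge3$ and $q=(2n+1)/(n-1)$. For all $\eps>0$ and all odd $N$,
\[
\|\cE H\|_{\ell^q([\Z/N\Z]^n)}\le C_\eps N^\eps\rad(N)^{1/(4q)}\|H\|_q .
\]
In particular, if $N$ ranges over the powers of a fixed odd prime, then \eqref{main} holds for all $q\ge(2n+1)/(n-1)$, with a constant depending on the prime.
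\end{theorem}

This exponent is midway between the Stein--Tomas exponent and the conjectured one. Interpolating the estimate of \cite{HW} with Plancherel's theorem gives the same inequality with $N$ in place of $\rad(N)$. Conjecture \ref{conj} itself, which contains the diagonal restriction conjecture over prime fields, remains open.

Since \cite{HW} appeared, the Kakeya conjectures posed there have been settled in work of Arsovski \cite{Ar} and Dhar \cite{Dh}, and the parabola ($n=2$) has been studied for squarefree $N$ in \cite{KN}. For $n\ge3$ the author knows of no earlier estimate beyond the Stein--Tomas range that holds for all odd $N$, or for all powers of one prime. For prime $N=p$ there is a large literature.
\begin{enumerate}[i)]
\item For even $n\ge6$ the exponent $2(n+2)/n$ is due to Iosevich, Koh and Lewko \cite{IKL}. For $n\ge7$ with $n\equiv p\equiv3\bmod4$ see Koh, Pham and Vinh \cite{KPV}. These are $L^2$ estimates, and Theorem \ref{all N} extends their diagonal consequences to composite moduli.
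\item For $n=3,4$ exponents smaller than $q_n$ are known. These are $3$ for $n=4$ \cite{RS}, $10/3$ for $n=3$ and $p\equiv3\bmod4$ \cite{LeST,MX}, and $18/5$ for $n=3$ and $p\equiv1\bmod 4$ \cite{LeK}.
\item In the remaining cases $n\ge5$ is odd and the form $\omega\cdot\omega$ is split, so no $L^2$ estimate can pass the Stein--Tomas exponent. Lewko \cite{LeK} used the Kakeya maximal theorem to pass it by a small amount $\delta_n>0$, and this appears to be the best previous result. Theorem \ref{all N} gives $17/6$ for $n=5$, and for $n\ge7$ it gives the same exponent as in i).
\end{enumerate}
In euclidean space, proofs of the restriction conjecture for the elliptic paraboloid have recently been announced \cite{OA1,OA2}. They are not used here. For $n\ge4$ the form $\omega\cdot\omega$ is isotropic modulo every odd prime, so the present problem is closer to that for a hyperbolic paraboloid.

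The proofs have two parts. In \S\ref{power section} prime powers are reduced to primes. Following Bourgain \cite{Bo}, the Stein--Tomas estimate is applied on small balls and the results are summed using a Kakeya estimate, here Dhar's. This is combined with Wolff's induction on scales \cite{Wo} and a bush argument, much as in the introduction of Wang and Wu \cite{WW}. In \S\ref{prime section} prime moduli are treated, starting from the slicing argument of \cite{MT} and the energy estimate of \cite{IKL}. The idea of treating isotropic structure separately comes from \cite{LeK}. The new ingredients are a bound for the number of pairs on isotropic lines with few points (Lemma \ref{degree}), and a positivity argument which controls the remaining isotropic lines by hyperplanes.

\section{The basic setup}

Throughout, $n\ge3$, $d:=n-1$ and $p$ is an odd prime. Write $R_N:=\Z/N\Z$, $e_N(a):=e^{2\pi ia/N}$ and $Q(\omega):=\omega\cdot\omega$. The notation $A\lesssim B$ means $A\le CB$, where $C$ depends only on $n$ and on any subscripts. Exponents are written as
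\[
q=2+\frac cd,\qquad 3\le c\le4 .
\]
Theorem \ref{powerful} corresponds to $c=3$, and Theorem \ref{all N} to $c=\max\{4d/n,10/3\}$. If \eqref{main} holds for one exponent, then it holds for all larger ones.

Let $K_q(N)$ be the least constant such that
\[
\sum_{z\in R_N^n}|\cE H(z)|^q\le K_q(N)\|H\|_q^q\qquad\text{for all } H\colon R_N^d\to\C .
\]
Taking $H=1$ shows that $K_q(N)\ge1$. By Plancherel's theorem,
\begin{equation}\label{plancherel}
\sum_{x\in R_N^d}|\cE H(x,t)|^2=\|H\|_2^2\qquad\text{for every } t\in R_N .
\end{equation}

Two results are quoted from the literature. The first is the Stein--Tomas theorem for prime powers (\cite[\S6.3]{HW}, \cite{HW2}): uniformly in $N=p^\alpha$, one has $\|\cE H\|_{\ell^{2+4/d}}\lesssim\|H\|_2$. Together with \eqref{plancherel} and H\"older's inequality, it shows that if the points of $\Omega\subseteq R_N^n$ have at most $\sigma$ distinct $t$-coordinates, then
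\begin{equation}\label{local ST}
\sum_{z\in\Omega}|\cE H(z)|^q\lesssim\sigma^{1-c/4}\|H\|_2^q .
\end{equation}
The second is the Kakeya maximal theorem, in the following form.

\begin{theorem}[Dhar {\cite[Theorem 1.2]{Dh}}]\label{Dhar}
Let $\rho=p^\beta$ and $P\subseteq R_\rho^n$. For $u\in\mathbb P^{n-1}(R_\rho)$, let $P^*(u)$ be the largest number of points of $P$ on a line in the direction $u$. Then
\[
\sum_uP^*(u)^n\lesssim\beta^n\rho^{n-1}|P| .
\]
\end{theorem}

The main theorems follow from the next three statements.

\begin{lemma}\label{multiplicative}
If $N_1$ and $N_2$ are coprime, then $K_q(N_1N_2)\le K_q(N_1)K_q(N_2)$.
\end{lemma}

\begin{proof}
Choose integers with $u_1N_2+u_2N_1=1$. Then $e_{N_1N_2}(a)=e_{N_1}(u_1a)e_{N_2}(u_2a)$, and $u_i$ is a unit modulo $N_i$. By the Chinese remainder theorem, the extension operator modulo $N_1N_2$ is therefore the tensor product of those modulo $N_1$ and $N_2$, followed by a permutation of $R_{N_1N_2}^n$. Now apply the two estimates one after the other.
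\end{proof}

\begin{proposition}\label{power prop}
If $3\le c\le4$, then for all $\alpha\ge1$ and $\eps>0$,
\[
K_q(p^\alpha)\lesssim_\eps p^{\alpha\eps}\big(K_q(p)+p^{(10-3c)/4}\big).
\]
\end{proposition}

\begin{proposition}\label{prime prop}
One has $K_{q_n}(p)\lesssim(\log p)^{10}$.
\end{proposition}

\begin{proof}[Proof (of Theorems \ref{all N} and \ref{powerful})]
For $q=q_n$ one has $c\ge10/3$, and the two propositions give $K_q(p^\alpha)\lesssim_\eps p^{\alpha\eps}$. For $c=3$, the estimate \eqref{local ST} gives $K_q(p)\lesssim p^{1/4}$, and so $K_q(p^\alpha)\lesssim_\eps p^{\alpha\eps}p^{1/4}$. Multiply these bounds over the prime power factors of $N$, using Lemma \ref{multiplicative}. A constant raised to the number of prime factors of $N$ is $O_\eps(N^\eps)$, and both theorems follow.
\end{proof}

The same deduction shows that, for $c\ge10/3$, the estimate \eqref{main} for all odd $N$ is equivalent to its special case in which $N$ is prime.

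\section{Fourier restriction over $\Z/p^\alpha\Z$}\label{power section}

\subsection{A mixed norm}

In this section Proposition \ref{power prop} is proved by induction on $\alpha$. The induction is carried out for a slightly stronger estimate. Given $N=p^\alpha$, set
\[
\beta:=\max\{1,\lfloor\alpha/2\rfloor\},\qquad \rho:=p^\beta,\qquad \sigma:=N/\rho .
\]
For $v\in R_\rho^d$ let $E_H(v)$ be the average of $|H|^2$ over the class $\omega\equiv v\bmod\rho$, and define
\[
\|H\|_{q,*}^q:=\rho^{-d}\sum_{v\in R_\rho^d}E_H(v)^{q/2}.
\]
Let $K^*(\alpha)$ be the least constant such that $\sum|\cE H|^q\le K^*(\alpha)\|H\|_{q,*}^q$. By Jensen's inequality $K_q(p^\alpha)\le K^*(\alpha)$, with equality when $\alpha=1$.

\begin{lemma}\label{subball}
If $1\le j<\alpha$ and $S$ is a coset of $[p^jR_N]^n$, then $\sum_{z\in S}|\cE H(z)|^q\le K^*(\alpha-j)\|H\|_{q,*}^q$.
\end{lemma}

\begin{proof}
Let $N':=p^{\alpha-j}$ and $z_0\in S$. For $\omega'\in R_{N'}^d$, let $\tilde H(\omega')$ be the average of $H(\omega)e_N(z_0\cdot(\omega,Q(\omega)))$ over $\omega\equiv\omega'\bmod N'$. Then $\cE H(z_0+p^jy)=\cE\tilde H(y)$ for $y\in R_{N'}^n$, where the second operator is taken modulo $N'$. The modulus $\rho'$ attached to $N'$ divides both $\rho$ and $N'$. By the Cauchy--Schwarz inequality, $E_{\tilde H}(v')$ is therefore at most the average of $E_H(v)$ over $v\equiv v'\bmod\rho'$. Jensen's inequality now gives $\|\tilde H\|_{q,*}\le\|H\|_{q,*}$.
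\end{proof}

\subsection{Wave packets and Kakeya estimates}

Now let $\alpha\ge2$, so that $\rho\mid\sigma$ and $N\mid\sigma^2$. Let $\pi\colon R_N^n\to R_\rho^n$ denote reduction modulo $\rho$. In this section a \emph{line of slope} $v\in R_\rho^d$ is a set
\[
\ell=\{(x,t)\in R_\rho^n:x+2tv=a\},\qquad a\in R_\rho^d .
\]
Since $p$ is odd, distinct slopes give distinct directions $(-2v,1)$ in $\mathbb P^{n-1}(R_\rho)$. To such a line associate the function
\[
H_\ell(\omega):=\chi_v(\omega)\,\rho^{-d}\sum_{\eta\in R_\rho^d}H(\omega+\sigma\eta)e_\rho(a\cdot\eta),
\]
where $\chi_v$ is the characteristic function of the class $\omega\equiv v\bmod\rho$. This is a variant of the decomposition in \cite[\S3]{HW}. Summing in $a$ and $v$ shows that $H=\sum_\ell H_\ell$.

\begin{lemma}\label{packets}
One has $\cE H_\ell=(\chi_\ell\circ\pi)\,\cE(\chi_vH)$, and the functions $H_\ell$ are pairwise orthogonal.
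\end{lemma}

\begin{proof}
Replace $\omega$ by $\omega-\sigma\eta$ in the sum defining $\cE H_\ell$. This preserves $\chi_v$. Since $N\mid\sigma^2$, it multiplies $e_N(x\cdot\omega+tQ(\omega))$ by $e_\rho(-(x+2tv)\cdot\eta)$. The sum in $\eta$ then yields the identity.

For lines of distinct slopes the $H_\ell$ have disjoint supports. For distinct lines of equal slope the functions $\cE H_\ell(\,\cdot\,,0)$ have disjoint supports, and orthogonality follows from Plancherel's theorem.
\end{proof}

Put $w(\ell):=\|H_\ell\|_2^2$. The total weight of the lines of slope $v$ is $\rho^{-d}E_H(v)$. Each fibre of $\pi$ involves $\sigma$ values of $t$. Hence Lemma \ref{packets} and \eqref{local ST} show that, for any family $\cL$ of lines and any $z\in R_\rho^n$,
\begin{equation}\label{cell}
\sum_{\pi^{-1}\{z\}}\Big|\cE\sum_{\ell\in\cL}H_\ell\Big|^q\lesssim\sigma^{1-c/4}\Big(\sum_{\ell\in\cL:\,z\in\ell}w(\ell)\Big)^{q/2}.
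\end{equation}
Two geometric estimates are used to sum this inequality in $z$.

\begin{lemma}\label{kakeya}
Suppose that $w\ge0$ is supported on lines with at most $D$ distinct slopes, and that the lines of each slope have total weight at most $M$. If $W:=\sum_\ell w(\ell)\chi_\ell$, then
\[
|\{W\ge s\}|\lesssim\beta^2(M/s)^{1+1/d}D\rho\qquad\text{for all } s>0 .
\]
\end{lemma}

\begin{proof}
Let $P:=\{W\ge s\}$. By H\"older's inequality and Theorem \ref{Dhar},
\[
s|P|\le\sum_\ell w(\ell)|P\cap\ell|\le MD^{d/n}\Big(\sum_uP^*(u)^n\Big)^{1/n}\lesssim\beta M(D\rho)^{d/n}|P|^{1/n}.
\]
Rearranging gives the result, since $n/d\le2$.
\end{proof}

Fix $1\le j\le\beta$, and call the cosets of $[p^jR_\rho]^n$ \emph{blocks}.

\begin{lemma}\label{bush}
Let $P\subseteq R_\rho^n$. For each line $\ell$, choose a block $S(\ell)$ containing the greatest number of points of $P\cap\ell$, and let $k(\ell):=|(P\cap\ell)\setminus S(\ell)|$. Then
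\[
\sum_\ell k(\ell)^2\le p^{(j-1)d}|P|^2 .
\]
\end{lemma}

\begin{proof}
By the choice of $S(\ell)$, each point of $P\cap\ell$ lies in a different block from at least $k(\ell)$ other points of $P\cap\ell$. Thus $P\cap\ell$ contains at least $k(\ell)^2$ ordered pairs $(x,t),(x',t')$ in distinct blocks. Any such pair satisfies $t\not\equiv t'\bmod p^j$, and so the equation $2(t-t')v=x'-x$ has at most $p^{(j-1)d}$ solutions $v$. The pair therefore lies on at most $p^{(j-1)d}$ lines.
\end{proof}

\subsection{The proof of Proposition \ref{power prop}}

\begin{lemma}\label{recursion}
If $\alpha\ge2$ and $1\le j\le\beta$, then
\[
K^*(\alpha)\lesssim(\log N)^6\big(K^*(\alpha-j)+p^{j-1}\sigma^{1-c/4}\rho^{(2-c)/4}\big).
\]
\end{lemma}

\begin{proof}
Let $\|H\|_{q,*}\le1$. Partition the slopes into the $O(\log N)$ classes $\{E_H\le1\}$ and $\{2^{i-1}<E_H\le2^i\}$ for $i\ge1$, and split $H$ accordingly. By the triangle inequality, at the cost of a factor $(\log N)^q\le(\log N)^4$, one may assume that only one class occurs. The hypotheses of Lemma \ref{kakeya} then hold with $M=2^i\rho^{-d}$ for some $i\ge0$, and with $D$ the number of slopes in the class. The normalisation gives
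\begin{equation}\label{normalisation}
D\le\rho^d,\qquad DM^{q/2}\lesssim\rho^{-c/2}.
\end{equation}
For dyadic $s$ let $P_s:=\{s\le W<2s\}$. By \eqref{cell}, the function $\cE H$ vanishes outside the sets $\pi^{-1}(P_s)$. Put
\[
s_0:=p^{(j-1)d/2}D^{1/2}M,\qquad \gamma:=\frac q2-1-\frac1d=\frac{c-2}{2d}\in\Big[\frac1{2d},\frac12\Big],\qquad
\Gamma:=\beta^2\sigma^{1-c/4}M^{1+1/d}D\rho .
\]
If $s\le s_0$, then \eqref{cell} and Lemma \ref{kakeya} give
\begin{equation}\label{low}
\sum_{\pi^{-1}(P_s)}|\cE H|^q\lesssim\sigma^{1-c/4}s^{q/2}|P_s|\lesssim s^\gamma\Gamma .
\end{equation}

Suppose that $s>s_0$. Since $W\le DM$, there are $O(\log N)$ such values of $s$ with $P_s$ non-empty. Apply Lemma \ref{bush} with $P=P_s$. For each block $S$ let $H_S$ be the sum of the $H_\ell$ with $S(\ell)=S$, and on $\pi^{-1}(P_s\cap S)$ write
\[
\cE H=\cE H_S+\cE(H-H_S).
\]
By orthogonality $\sum_SE_{H_S}(v)=E_H(v)$, and therefore $\sum_S\|H_S\|_{q,*}^q\le1$. Since $\pi^{-1}(S)$ is a coset of $[p^jR_N]^n$, Lemma \ref{subball} gives
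\begin{equation}\label{near}
\sum_S\sum_{\pi^{-1}(S)}|\cE H_S|^q\le K^*(\alpha-j).
\end{equation}
For the second term, use \eqref{cell} and the bound $W<2s$ on $P_s$ to obtain
\[
\sum_S\sum_{\pi^{-1}(P_s\cap S)}|\cE(H-H_S)|^q\lesssim\sigma^{1-c/4}s^{q/2-1}\sum_\ell w(\ell)k(\ell).
\]
As $\sum_\ell w(\ell)^2\le DM^2$, the Cauchy--Schwarz inequality and Lemma \ref{bush} bound the last sum by $s_0|P_s|$. Hence, by Lemma \ref{kakeya},
\begin{equation}\label{far}
\sum_S\sum_{\pi^{-1}(P_s\cap S)}|\cE(H-H_S)|^q\lesssim s_0s^{\gamma-1}\Gamma .
\end{equation}

The bounds \eqref{low} and \eqref{far} sum geometrically to $O(s_0^\gamma\Gamma)$. By \eqref{normalisation},
\[
s_0^\gamma\Gamma=\beta^2\sigma^{1-c/4}\rho\,\big(p^{(j-1)d}D\big)^{\gamma/2}DM^{q/2}
\lesssim\beta^2p^{j-1}\sigma^{1-c/4}\rho^{1+(c-2)/4-c/2}.
\]
The last exponent equals $(2-c)/4$. Adding the $O(\log N)$ terms \eqref{near} completes the proof.
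\end{proof}

\begin{proof}[Proof (of Proposition \ref{power prop})]
Let $\alpha\ge2$. If $\alpha$ is even, then $\sigma=\rho$ and
\[
\sigma^{1-c/4}\rho^{(2-c)/4}=\rho^{(3-c)/2}\le1\le K_q(p).
\]
If $\alpha$ is odd, then $\sigma=p\rho$ and $\rho\ge p$, so that
\[
\sigma^{1-c/4}\rho^{(2-c)/4}=p^{1-c/4}\rho^{(3-c)/2}\le p^{(10-3c)/4}.
\]
Fix $0<\eps\le1/3$ and apply Lemma \ref{recursion} with $j=\lceil\eps\alpha\rceil$. This choice satisfies $j\le\beta$ and $p^{j-1}\le N^\eps$. Repeat with $\alpha-j$ in place of $\alpha$. The process reaches $K^*(1)=K_q(p)$ after $J\le1+\eps^{-1}\log\alpha$ steps, and gives
\[
K^*(\alpha)\le(C\log N)^{6J}N^\eps\big(K_q(p)+p^{(10-3c)/4}\big)
\]
with $C$ depending only on $n$. Since $\alpha\le\log N$, the first factor is $O_\eps(N^\eps)$.
\end{proof}

\begin{remark}
The mixed norm cannot be used to reach the conjectured value $c=2$. Suppose that $d$ and $\alpha$ are even and $p\equiv1\bmod4$, and let $H$ be the characteristic function of $\{(y,iy):y\in R_N^{d/2}\}$, where $i^2=-1$ in $R_N$. Then $\sum|\cE H|^q=\rho^{2-d-c}$ and $\|H\|_{q,*}^q=\rho^{-d-c/4}$, so the mixed norm estimate fails for $c<8/3$.
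\end{remark}

\section{Fourier restriction over $\Z/p\Z$}\label{prime section}

\subsection{Bounded functions}

In this section $N=p$ and Proposition \ref{prime prop} is proved. The first step is the familiar factorisation argument, which reduces matters to bounded functions. Let $B_q$ be the supremum of $\sum|\cE H|^q$ over all $H$ with $|H|\le1$.

\begin{lemma}\label{factorisation}
One has $K_q(p)\lesssim(\log p)^{2q}B_q$.
\end{lemma}

\begin{proof}
First let $|H|\le1$, with $H$ supported on a set $\Omega$ of density $\varphi>0$. Choose $J:=\lceil1/\varphi\rceil$ independent uniform points $v_i\in\F_p^d$. For each $\omega$, the number of $i$ with $\omega\in\Omega+v_i$ is binomial with mean at most $2$. By Chernoff's bound, the $v_i$ may be fixed so that this number is $O(\log p)$ for every $\omega$.

The translates $H_i:=H(\,\cdot\,-v_i)$ satisfy $|\cE H_i(x,t)|=|\cE H(x+2tv_i,t)|$. For independent random signs and $q\ge2$ one has $\mathbb E|\sum_i\pm a_i|^q\ge\sum_i|a_i|^q$. Consequently,
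\[
J\sum|\cE H|^q\le\mathbb E\sum\Big|\cE\sum_i\pm H_i\Big|^q\lesssim(\log p)^qB_q ,
\]
and so $\sum|\cE H|^q\lesssim\varphi(\log p)^qB_q$. For general $H$ with $\|H\|_q=1$, apply this on each of the $O(\log p)$ sets $\{|H|\le1\}$ and $\{2^{i-1}<|H|\le2^i\}$, $i\ge1$. The latter have density at most $2^{-(i-1)q}$, and the triangle inequality finishes the proof.
\end{proof}

Beyond the resulting bound $\|H\|_2\le1$, the hypothesis $|H|\le1$ is used only through the following lemma.

\begin{lemma}\label{hyperplane}
If $|H|\le1$, $\eta\in\F_p^d\setminus\{0\}$ and $b,\xi\in\F_p$, then
\[
\sum_{(x,t):\,x\cdot\eta=b+t\xi}|\cE H(x,t)|^2\le2 .
\]
\end{lemma}

\begin{proof}
Write the characteristic function of the hyperplane as $p^{-1}\sum_re_p(r(x\cdot\eta-b-t\xi))$ and expand the square. The sum becomes
\[
\sum_{r\in\F_p}e_p(-rb)\,p^{-d}\sum_{\omega:\,Q(\omega)-Q(\omega+r\eta)=r\xi}H(\omega)\overline{H(\omega+r\eta)} .
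\]
The term $r=0$ is at most $1$. For $r\ne0$ the variable $\omega$ is confined to a hyperplane, so the term has modulus at most $1/p$.
\end{proof}

\subsection{Counting right angles}\label{counting}

Throughout this subsection $A\subseteq\F_p^d$ is a set with $m\le|A|<2m$, and
\begin{equation}\label{delta}
\delta:=m\,p^{-(d+1)/2}\le1 .
\end{equation}
Note that $m^2$ and $m^3/p$ are both at most $m^2p^{(d-1)/2}=\delta mp^d$. Two standard incidence bounds are needed; they are proved in Lemma \ref{incidence} of the appendix. The first lemma is essentially contained in \cite{IKL}.

\begin{lemma}\label{anisotropic}
Let $\nu\in\F_p\setminus\{0\}$. The number of triples $(a,b,y)\in A^3$ with $Q(b-a)\ne0$ and $(y-a)\cdot(b-a)=\nu Q(b-a)$ is $O(\delta mp^d)$.
\end{lemma}

\begin{proof}
Fix $a$. The map $h\mapsto h/Q(h)$ is an involution of $\{Q\ne0\}$, so distinct points $b$ determine distinct hyperplanes in the variable $y$. By Lemma \ref{incidence} i), there are at most $|A|^2/p+p^{(d-1)/2}|A|$ pairs $(b,y)$. Now sum over $a$.
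\end{proof}

A line in $\F_p^d$ is \emph{isotropic} if $Q$ vanishes on its direction. For $j>0$, call distinct points $a,b\in A$ \emph{$j$-neighbours} if the line joining them is isotropic and contains at most $j$ points of $A$. Let $\Delta_j(b)$ be the number of $j$-neighbours of $b$.

\begin{lemma}\label{degree}
For all $j>0$,
\[
\sum_{b\in A}\Delta_j(b)\lesssim mp^{d/2}\big(j/p+\delta^{1/2}\big).
\]
\end{lemma}

\begin{proof}
The sum $\sum_b\Delta_j(b)^2$ counts the triples $(a,a',b)$ in which both $a$ and $a'$ are $j$-neighbours of $b$. In such a triple $Q(b-a)=Q(b-a')=0$, and so $(b-a)\cdot(a'-a)=Q(a'-a)/2$. By Lemma \ref{anisotropic}, there are $O(\delta mp^d)$ triples with $Q(a'-a)\ne0$.

In each of the remaining triples $(a-b)\cdot(a'-b)=0$. Fix $b$, and weight each direction by the number of $j$-neighbours of $b$ in that direction. These weights are at most $j$, and they sum to $\Delta_j(b)$. Lemma \ref{incidence} ii) therefore bounds the number of pairs $(a,a')$ by $\Delta_j(b)^2/p+p^{d/2-1}j\Delta_j(b)$. Since $p\ge3$, the first of these terms can be absorbed, leaving
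\[
\sum_b\Delta_j(b)^2\lesssim\delta mp^d+p^{d/2-1}j\sum_b\Delta_j(b).
\]
Thus $T:=\sum_b\Delta_j(b)$ satisfies $T^2\lesssim\delta m^2p^d+mp^{d/2-1}jT$ by the Cauchy--Schwarz inequality, and the lemma follows.
\end{proof}

Set $j_0:=p\delta^{3/2}$. An isotropic line is called \emph{rich} if it contains more than $\max\{1,j_0\}$ points of $A$. Let $\cP$ be the set obtained from $A\times A$ by deleting the pairs of distinct points which lie on a common rich line. Let $\Lambda(\cP)$ be the number of $((a,b),(a',b'))\in\cP^2$ such that
\begin{equation}\label{energy}
a-b=a'-b',\qquad Q(a)-Q(b)=Q(a')-Q(b').
\end{equation}

\begin{lemma}\label{splitting}
With the above notation:
\begin{enumerate}[i)]
\item $\Lambda(\cP)\lesssim\delta mp^d$;
\item $\sum_{L\text{ rich}}|A\cap L|\lesssim\delta^{3/4}p^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) A solution of \eqref{energy} is determined by $(a,b,b')$, and it satisfies $(a-b)\cdot(b'-b)=0$. There are $O(m^2)$ triples with $a=b$ or $b'=b$. By Lemma \ref{anisotropic} with $\nu=1$, there are $O(\delta mp^d)$ triples with $Q(a-b)\ne0$. By symmetry, the same is true of those with $Q(b'-b)\ne0$.

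In every other triple, $a$ is a $j_0$-neighbour of $b$ and $b'$ is a $p$-neighbour of $b$. For each $b$, apply Lemma \ref{incidence} ii) to the two corresponding weights on directions. After summing in $b$, the number of these triples is at most
\[
\frac{|A|^3}p+p^{d/2-1}(j_0p)^{1/2}\Big(\sum_b\Delta_{j_0}(b)\Big)^{1/2}\Big(\sum_b\Delta_p(b)\Big)^{1/2}.
\]
By Lemma \ref{degree}, the second term is $O(p^{d/2}\delta^{3/4}\cdot mp^{d/2}\delta^{1/4})=O(\delta mp^d)$.

ii) Let $j$ be dyadic. A rich line $L$ with $j/2<|A\cap L|\le j$ contributes at least $j/4$ to $\Delta_j(b)$ for each $b\in A\cap L$. Only values with $\max\{1,j_0\}<j<2p$ occur. By Lemma \ref{degree} and \eqref{delta},
\[
\sum_{L\text{ rich}}|A\cap L|\lesssim mp^{d/2}\Big(\frac{\log p}p+\frac{\delta^{1/2}}{\max\{1,j_0\}}\Big)
\lesssim p^d\Big(\delta+\frac{\delta^{3/2}p^{1/2}}{j_0^{1/2}}\Big)\lesssim\delta^{3/4}p^d .\qedhere
\]
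\end{proof}

\subsection{A level set estimate}

For $X\subseteq\F_p^n$ and $t\in\F_p$, write $X_t:=\{x:(x,t)\in X\}$.

\begin{proposition}\label{level}
Suppose that $|H|\le1$ and that $|\cE H|\ge\lambda$ on $X$. Suppose also that $X$ has exactly $k$ non-empty slices, each satisfying $m\le|X_t|<2m$. Put
\[
\mu:=\lambda^2m,\qquad\kappa:=k/p,\qquad\delta:=m\,p^{-(d+1)/2}.
\]
If $k\mu\ge2$, then
\[
\mu\lesssim\delta p^{1/2}\qquad\text{and}\qquad\kappa^{4/3}\mu^4\lesssim\delta .
\]
\end{proposition}

\begin{proof}
Note that $\kappa\le1$, and that $\mu\le1$ by \eqref{plancherel}. Let $G:=\chi_X\,\cE H/|\cE H|$. By duality and the Cauchy--Schwarz inequality,
\[
\lambda^2|X|^2\le\|\cE^*G\|_2^2=\sum_{z,z'\in X}\overline{G(z)}\,G(z')\,\cE1(z-z').
\]
Here $\cE1(\,\cdot\,,0)$ is the characteristic function of $\{0\}$. For $t\ne0$, completing the square shows that $\cE1(x,t)$ equals $p^{-d/2}e_p(-Q(x)/(4t))$ times a unimodular factor depending only on $t$.

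The pairs $z,z'$ in a common slice thus contribute $|X|$. This is at most $\lambda^2|X|^2/2$, because $\lambda^2|X|\ge k\mu\ge2$. Hence there is a slice such that the terms with $z'$ in that slice and $z$ outside it have a sum of modulus at least $\lambda^2|X|^2/(2k)\ge\mu|X|/2$. After translating in $t$, which does not change $|H|$, this slice may be taken to be $A:=X_0$.

Write $g(a):=G(a,0)$ and $X':=\{(x,t)\in X:t\ne0\}$. For $t\ne0$ define
\[
F(x,t):=p^{-d}\Big|\sum_{a\in A}g(a)e_p\Big(-\frac{Q(x-a)}{4t}\Big)\Big|^2 .
\]
Then $\sum_{X'}F^{1/2}\ge\mu|X|/2$, and so
\begin{equation}\label{F large}
\sum_{X'}F\ge\mu^2|X|/4 .
\end{equation}
The trivial bound $F\le4m^2p^{-d}$ now gives the first conclusion.

For the second, one may assume that $\delta\le1$, so that \S\ref{counting} applies to $A$. Expand $F$ as a sum over pairs $(a,b)\in A\times A$, and let $F_{\cP}$ be the sum over $\cP$. For a rich line $L$, define $F_L\ge0$ in the same way as $F$, with $A\cap L$ in place of $A$. Two distinct points lie on exactly one line, so
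\begin{equation}\label{F split}
F=F_{\cP}+\sum_{L\text{ rich}}\big(F_L-p^{-d}|A\cap L|\big)\le|F_{\cP}|+\sum_{L\text{ rich}}F_L .
\end{equation}

In the variables $y=x/(2t)$ and $\tau=-1/(4t)$,
\[
F_{\cP}=p^{-d}\sum_{(a,b)\in\cP}g(a)\overline{g(b)}\,e_p\big(y\cdot(a-b)+\tau(Q(a)-Q(b))\big).
\]
Plancherel's theorem in $(y,\tau)$ and Lemma \ref{splitting} i) give $\sum|F_{\cP}|^2\le p^{1-d}\Lambda(\cP)\lesssim\delta mp$. Since $|X|\ge\kappa mp$, it follows that
\begin{equation}\label{poor part}
\sum_{X'}|F_{\cP}|\lesssim(\delta/\kappa)^{1/2}|X| .
\end{equation}

Now let $L=\{a_0+r\eta:r\in\F_p\}$ be a rich line. Since $Q(\eta)=0$, the phase is linear along $L$:
\[
Q(x-a_0-r\eta)=Q(x-a_0)-2r(x-a_0)\cdot\eta .
\]
Put $f_L(\xi):=\sum_rg(a_0+r\eta)e_p(r\xi)$, and let $\Pi_\xi$ be the hyperplane $x\cdot\eta=a_0\cdot\eta+2\xi t$. Then, for $t\ne0$,
\[
F_L=p^{-d}\sum_{\xi\in\F_p}|f_L(\xi)|^2\chi_{\Pi_\xi},\qquad\text{where}\qquad\sum_{\xi\in\F_p}|f_L(\xi)|^2=p\,|A\cap L| .
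\]
By Lemma \ref{hyperplane}, every $\Pi_\xi$ contains at most $2\lambda^{-2}$ points of $X$. Together with Lemma \ref{splitting} ii), this yields
\begin{equation}\label{rich part}
\sum_{X'}\sum_{L\text{ rich}}F_L\le2\lambda^{-2}p^{1-d}\sum_{L\text{ rich}}|A\cap L|\lesssim\frac{\delta^{3/4}mp}{\mu}\le\frac{\delta^{3/4}}{\kappa\mu}|X| .
\end{equation}
Combining \eqref{F large}--\eqref{rich part}, one finds that either $\kappa\mu^4\lesssim\delta$ or $\kappa\mu^3\lesssim\delta^{3/4}$. In both cases $\kappa^{4/3}\mu^4\lesssim\delta$.
\end{proof}

\subsection{The proof of Proposition \ref{prime prop}}

Let $\theta:=\min\{1,d/5\}$, so that $q:=q_n=2+4/(d+\theta)$. By Lemma \ref{factorisation}, and since $q\le4$, it suffices to show that $B_q\lesssim(\log p)^2$.

Let $|H|\le1$, so that $|\cE H|\le1$. By \eqref{plancherel}, the points where $|\cE H|<p^{-d}$ contribute at most $p^{1-d(q-2)}\le1$ to $\sum|\cE H|^q$. The remaining points can be divided into $O((\log p)^2)$ sets $X$, on each of which $\lambda\le|\cE H|<2\lambda$ for some $\lambda\le1$ and the non-empty slices satisfy $m\le|X_t|<2m$ for some $m$. In the notation of Proposition \ref{level},
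\[
\sum_X|\cE H|^q\lesssim k\mu\lambda^{q-2}.
\]
This is $O(1)$ if $k\mu<2$. Otherwise, use $\kappa,\mu\le1$ and the inequalities $d+\theta\ge8\theta/3$ and $d+\theta+2\ge2+6\theta$ to obtain
\[
(k\mu\lambda^{q-2})^{d+\theta}=\frac{\kappa^{d+\theta}\mu^{d+\theta+2}}{p^{1-\theta}\delta^2}
\le\Big(\frac{\kappa^{4/3}\mu^4}{\delta}\Big)^{2\theta}\Big(\frac{\mu}{\delta p^{1/2}}\Big)^{2(1-\theta)} .
\]
The right-hand side is $O(1)$ by Proposition \ref{level}, and the proof is complete. \qed

\begin{remark}
The primality of $p$ was not used in this section, and Proposition \ref{prime prop} holds over every finite field of odd characteristic. The argument stops at $q=2(n+2)/n$ because, once $\delta>1$, the expected number $m^3/p$ of right angles in a slice exceeds $mp^d$. Counting right angles then gives no information.
\end{remark}

\appendix
\section{Counting incidences with hyperplanes}

The following spectral estimates are well known (see, for instance, \cite{Vi}). Short proofs are included for completeness.

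\begin{lemma}\label{incidence}
Let $d\ge2$.
\begin{enumerate}[i)]
\item If $A\subseteq\F_p^d$ and $\mathcal H$ is a set of affine hyperplanes, then
\[
\sum_{\Pi\in\mathcal H}|A\cap\Pi|\le\frac{|A||\mathcal H|}p+\big(p^{d-1}|A||\mathcal H|\big)^{1/2}.
\]
\item If $w,w'$ are non-negative functions on $\mathbb P^{d-1}(\F_p)$, then
\[
\sum_{u\cdot u'=0}w(u)w'(u')\le\frac{\|w\|_{\ell^1}\|w'\|_{\ell^1}}p+p^{d/2-1}\|w\|_{\ell^2}\|w'\|_{\ell^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h_r:=(p^r-1)/(p-1)$.

i) There are $ph_d$ affine hyperplanes. Each point lies on $h_d$ of them, and each pair of distinct points lies on $h_{d-1}$. Summing over all hyperplanes therefore gives
\[
\sum_\Pi\Big(|A\cap\Pi|-\frac{|A|}p\Big)^2=p^{d-1}|A|-\frac{|A|^2}p ,
\]
and the claim follows from the Cauchy--Schwarz inequality.

ii) The matrix $T$ of the relation $u\cdot u'=0$ is symmetric, has $h_d$ rows, and has row sums $h_{d-1}$. It satisfies $T^2=p^{d-2}I+h_{d-2}U$, where every entry of $U$ is $1$. Thus $T$ has norm $p^{d/2-1}$ on functions of mean zero. Split $w$ and $w'$ into their constant and mean zero parts, and note that $h_{d-1}/h_d\le1/p$.
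\end{proof}

\end{document}
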